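\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Symmetric separation via extreme points]{Symmetrically separated sequences\\ via extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B20}
\keywords{Symmetrically separated unit vectors, Kottman theorem, Elton--Odell theorem, extreme point, type}

\begin{abstract}
We give a short proof of the symmetric Kottman theorem of H\'ajek, Kania, and Russo: every infinite-dimensional Banach space contains unit vectors $x_1,x_2,\dots$ with $\|x_n\pm x_k\|>1$ for $n\neq k$. The proof repeats a single finite-dimensional step and involves no case distinction. By an independent argument, which avoids Ramsey theory, we also reprove the Elton--Odell theorem together with its symmetric and toroidal versions.
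\end{abstract}
\maketitle

\section{Introduction}
In every infinite-dimensional normed space one can find infinitely many unit vectors any two of which are more than one apart. This is a theorem of Kottman \cite{Kottman}, and a short proof appears in \cite[pp.~7--8]{Diestel}. Elton and Odell \cite{EO} showed that the distances can even be kept above $1+\e$, where $\e>0$ depends on the space. Their proof relies on infinite Ramsey theory, as does the later one in \cite{FOSZ}.\smallskip

One may ask that sums be large as well as differences. A set is called \emph{symmetrically $(1+)$-separated} if any two distinct elements $x,y$ of it satisfy $\|x\pm y\|>1$, and \emph{symmetrically $\delta$-separated} if they satisfy $\|x\pm y\|\geq\delta$. Answering a question of Castillo, H\'ajek, Kania, and Russo \cite[Theorem~A]{HKR} obtained the following result, whose proof it is our main purpose to simplify.

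\begin{theorema}[Symmetric Kottman theorem]
Every infinite-dimensional Banach space contains a symmetrically $(1+)$-separated sequence of unit vectors.
\end{theorema}

The argument in \cite{HKR} rests on a dichotomy for infinite-dimensional subspaces, with a separate construction for each alternative and an inequality for passing from the ball to the sphere. Russo \cite{Russo} later proved the stronger, $(1+\e)$-separated, statement. He starts from a sequence $(u_n)$ supplied by Rosenthal's $\ell_1$-theorem and the proof of the Elton--Odell theorem, and uses Ramsey's theorem to choose between $(u_n)$ and a multiple of $(u_1+u_{n+1})$. Adapting this device to Theorem~A would still leave Kottman's theorem to be proved first, and two cases to be considered afterwards.\smallskip

Our proof needs no dichotomy and no earlier separation theorem. The point is to let the vectors already chosen move slightly. The new vector $y$ is an extreme point of a face of a finite-dimensional ball, the face being parallel to the old vectors $x_k$. Extremality makes one of the numbers $\|y\pm x_k\|$ exceed $1$, and tilting $x_k$ does the same for the other. The whole proof is in Section~\ref{sec:A}, which can be read on its own.\smallskip

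The paper \cite{HKR} also establishes symmetric $(1+\e)$-separation in spaces that contain a boundedly complete basic sequence or an infinite-dimensional Banach lattice (Theorem~1.1 and Theorem~B there). To cover these results too, we give a direct proof of the general uniform statement. A set is \emph{toroidally $\delta$-separated} if $\|x-\theta y\|\geq\delta$ whenever $x,y$ are distinct elements of it and $\theta$ is a scalar of modulus one. For real scalars this is just symmetric $\delta$-separation.

\begin{theoremb}
For every infinite-dimensional real or complex normed space $X$ there is $\e>0$ such that $X$ contains a toroidally $(1+\e)$-separated sequence of unit vectors.
\end{theoremb}

Only the proof is new here. The real case is due to Russo \cite{Russo}, and the complex case, asked for in \cite{HKR}, was settled in a paper of A.~and P.~Acuaviva \cite[Theorem~5.1]{AA}. The non-uniform complex statement was known before; see Kania's account in \cite[Section~2]{AA}. We derive Theorem~B from the existence of a maximal type, without assuming the Elton--Odell theorem and without Ramsey theory, Rosenthal's theorem, or spreading models.

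\section{Preliminaries}
We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of a normed space $X$, and $\T$ for the set of scalars of modulus one (thus $\T=\{\pm1\}$ in the real case). The two standard tools below are needed only for Theorem~B.

\subsection{A distortion lemma}
The following is James' blocking argument for $c_0$ \cite{James}, combined with the usual separated sequence in that space (\emph{cf.}~\cite[Section~1]{HKR}).

\begin{lemma}\label{lem:James}
Let $(u_j)_{j=1}^\infty$ be a sequence in a normed space $X$ such that $\inf_j\|u_j\|>0$ and the sums $\pm u_1\pm\dots\pm u_n$ are bounded, uniformly in $n$ and in the signs. Then $S_X$ contains a toroidally $\frac54$-separated sequence.
\end{lemma}

\begin{proof}
By convexity, and by separating real and imaginary parts, the numbers
$$c_n:=\sup\Big\{\Big\|\sum_{j=n}^N\alpha_ju_j\Big\|\colon N\geq n,\ |\alpha_j|\leq1\Big\}$$
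are finite. They decrease to a positive limit, which after rescaling we take to be $1$. Put $\eta=1/100$ and fix $n_0$ with $c_{n_0}\leq1+\eta$. Choose sums $v_1,v_2,\dots$ of the above form, over successive disjoint intervals of indices beyond $n_0$, with $\|v_i\|\geq1-\eta$. Every finite combination $w=\sum\beta_iv_i$ satisfies
$$(1-3\eta)\max|\beta_i|\leq\|w\|\leq(1+\eta)\max|\beta_i|.$$
The upper bound follows from the choice of $n_0$. For the lower one, take $k$ with $|\beta_k|$ largest and apply the upper bound to the last term of $\|w\|\geq\|2\beta_kv_k\|-\|2\beta_kv_k-w\|$.\smallskip

Let $w_n:=v_1+\dots+v_n-v_{n+1}$. If $n<m$ and $\theta\in\T$, then $1-\theta$ and $1+\theta$ are among the coefficients of $w_m-\theta w_n$, and one of them has modulus at least $\sqrt2$. Normalisation moves each $w_n$ by at most $3\eta$. The normalised sequence is therefore toroidally separated by $\sqrt2(1-3\eta)-6\eta>\frac54$.
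\end{proof}

\subsection{Types}\label{sec:types}
Let $X$ be a separable normed space and $(d_i)_{i=1}^\infty$ a dense sequence in it. Following Krivine and Maurey \cite{KM}, we call $\tau\colon X\to[0,\infty)$ a \emph{type} if there is a sequence $(y_n)_{n=1}^\infty$ in $X$, said to \emph{generate} $\tau$, such that
$$\tau(x)=\lim_{n\to\infty}\|x+y_n\|\qquad(x\in X).$$
In that case, for $y\in X$ and $\theta\in\T$, the function $x\mapsto\tau(\theta(x+y))$ is again a type, generated by $(y+\theta^{-1}y_n)_{n=1}^\infty$.\smallskip

Types are $1$-Lipschitz. For $1$-Lipschitz functions, pointwise convergence amounts to convergence at each $d_i$, so it is metrisable; it is also uniform on compact sets. The set of types is closed in this topology, being the closure of $\{\|\cdot+y\|\colon y\in X\}$. By diagonalisation, any sequence of types that is bounded at $0$ has a subsequence converging to a type.

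\section{Proof of Theorem A}\label{sec:A}
Let $X$ be an infinite-dimensional Banach space. Since the theorem involves only real scalars, we may regard $X$ as a real space.

\begin{lemma}\label{lem:step}
Given $x_1,\dots,x_n\in S_X$, there are $x_1',\dots,x_n'\in S_X$, arbitrarily close to them, and $y\in S_X$ such that $\|y\pm x_k'\|>1$ for $k=1,\dots,n$.
\end{lemma}

\begin{proof}
Take a finite-dimensional subspace $F$ that properly contains the span of the $x_k$, and a norm-one functional $f$ on $F$ that vanishes at every $x_k$. Let $y$ be an extreme point of the non-empty compact convex set $\{z\in B_F\colon f(z)=1\}\subseteq S_X$. As $f(y\pm x_k)=1$, extremality prevents $y+x_k$ and $y-x_k$ from both lying in $B_F$. Hence $\|y+s_kx_k\|>1$ for some sign $s_k$. For $t>0$, put
$$x_k':=\frac{x_k-ts_ky}{\|x_k-ts_ky\|}.$$
If $t$ is small, then $x_k'$ is as close to $x_k$ as desired and $\|y+s_kx_k'\|>1$ still holds. For the opposite sign,
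\[
\|y-s_kx_k'\|\geq f(y-s_kx_k')=1+\frac{t}{\|x_k-ts_ky\|}>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Give $(S_X)^n$ the maximum metric and consider its open subset
$$U_n:=\{(x_1,\dots,x_n)\in(S_X)^n\colon\|x_j\pm x_k\|>1\text{ for }j\neq k\}.$$
If $V\subseteq U_n$ is open and non-empty, then the open set $U_{n+1}\cap(V\times S_X)$ is non-empty by Lemma~\ref{lem:step}. Starting from $V_1=U_1=S_X$, we can thus choose non-empty open sets $V_n\subseteq(S_X)^n$ of diameter at most $2/n$ with
$$\overline{V_{n+1}}\subseteq U_{n+1}\cap(V_n\times S_X)\qquad(n\in\N).$$
Pick $(x_1^m,\dots,x_m^m)\in V_m$ for each $m$. Then $(x_1^m,\dots,x_n^m)\in V_n$ whenever $m\geq n$, so each sequence $(x_k^m)_{m\geq k}$ is Cauchy. The limits $x_k$ satisfy $(x_1,\dots,x_n)\in\overline{V_n}\subseteq U_n$ for every $n$, as required.
\end{proof}

\section{Toroidal $(1+\e)$-separation}
Let now $X$ be an infinite-dimensional real or complex normed space. Passing to a subspace, we assume that $X$ is separable, and we keep the notation of Section~\ref{sec:types}.

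\subsection{A maximal type}
\begin{lemma}\label{lem:max}
There is a type $\tau$ with $\tau(0)=1$ and $\tau\geq\|\cdot\|$ such that every type $\sigma$ with $\sigma(0)=1$ and $\sigma\geq\tau$ equals $\tau$.
\end{lemma}

\begin{proof}
The set $K$ of types $\tau$ with $\tau(0)=1$ and $\tau\geq\|\cdot\|$ is compact. To see that it is non-empty, choose $f_i\in S_{X^*}$ with $f_i(d_i)=\|d_i\|$ and unit vectors $z_n\in\bigcap_{i\leq n}\ker f_i$. Then $\|d_i+z_n\|\geq\|d_i\|$ for $n\geq i$, so any cluster point of the types $\|\cdot+z_n\|$ belongs to $K$.\smallskip

Since $0\leq\tau(x)-\|x\|\leq1$ for $\tau\in K$ and $x\in X$, the function
$$\Phi(\tau):=\sum_{i=1}^\infty2^{-i}\big(\tau(d_i)-\|d_i\|\big)$$
is continuous on $K$. Let $\tau$ maximise it. A type $\sigma\geq\tau$ with $\sigma(0)=1$ lies in $K$ and satisfies $\Phi(\sigma)\leq\Phi(\tau)$. It therefore agrees with $\tau$ at every $d_i$, hence everywhere.
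\end{proof}

\subsection{Proof of Theorem B}
\begin{proof}
Let $\tau$ be as in Lemma~\ref{lem:max} and let $(y_n)_{n=1}^\infty$ generate it. As $\|y_n\|\to1$, we may take the $y_n$ to be unit vectors. Put $m_n:=\min_{\theta\in\T}\tau(\theta y_n)$, so that $m_n\geq1$.\smallskip

Suppose first that $\liminf m_n>1$. After discarding finitely many terms, there is $\e>0$ with $m_k>1+\e$ for all $k$. For fixed $k$ we have $\|\theta y_k+y_n\|\to\tau(\theta y_k)$ uniformly in $\theta\in\T$, so $\min_{\theta\in\T}\|\theta y_k+y_n\|>1+\e$ for all large $n$. A subsequence of $(y_n)$, selected recursively, is then toroidally $(1+\e)$-separated.\smallskip

Suppose instead that $\liminf m_n=1$. By the compactness of $\T$ and the Lipschitz property of $\tau$, we may pass to a subsequence and find $\theta\in\T$ with $\tau(\theta y_n)\to1$. The types $\sigma_n(x):=\tau(\theta(x+y_n))$ satisfy $\sigma_n(0)\to1$ and $\sigma_n(x)\geq\|x+y_n\|$. Each of their cluster points $\sigma$ thus has $\sigma(0)=1$ and $\sigma\geq\tau$, and so equals $\tau$. By compactness,
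\begin{equation}\label{eq:key}
\lim_{n\to\infty}\tau(\theta(x+y_n))=\tau(x)\qquad(x\in X).
\end{equation}

We use this to build finite subsets $A_0,A_1,\dots$ of $D:=\{x\in X\colon\tau(x)<2\}$, beginning with $A_0:=\{0\}$. Given $A_{j-1}$, \eqref{eq:key} shows that $\theta(A_{j-1}+y_n)\subseteq D$ for all large $n$. Among the corresponding vectors $y_n$ there are two, say $a_j$ and $b_j$, with $\|a_j-b_j\|>\frac12$, because $\lim_n\|y_n-y_k\|=\tau(-y_k)\geq1$ for each $k$. Set $A_j:=\theta(A_{j-1}+\{a_j,b_j\})\subseteq D$. Explicitly,
$$A_n=\Big\{\sum_{j=1}^n\theta^{n+1-j}z_j\colon z_j\in\{a_j,b_j\}\Big\}.$$
Let $u_j:=\theta^{-j}(a_j-b_j)$, so that $\|u_j\|>\frac12$. For any choice of signs, $\theta^{n+1}(\pm u_1\pm\dots\pm u_n)$ is a difference of two elements of $A_n$. Since $\|x\|\leq\tau(x)<2$ on $D$, we get $\|\pm u_1\pm\dots\pm u_n\|<4$, and Lemma~\ref{lem:James} completes the proof.
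\end{proof}

\section{Concluding remarks}
\subsection{The role of the perturbation}
In Lemma~\ref{lem:step} one cannot insist that $x_k'=x_k$. Indeed, in the real space $c_0$ every unit vector $y$ has $\|y+e_1\|\leq1$ or $\|y-e_1\|\leq1$. On the other hand, the recursion in Section~\ref{sec:A} may be started from a small neighbourhood of any point of $U_n$. Hence, in an infinite-dimensional Banach space, every finite symmetrically $(1+)$-separated family of unit vectors extends to an infinite one after an arbitrarily small perturbation.\smallskip

Neither of our proofs estimates $\e$ in terms of the geometry of $X$, so they do not replace the quantitative results of \cite[Theorem~C]{HKR}.

\subsection{Sources of the ideas}
Forcing a strict inequality by prescribing the sign of a functional is the mechanism of the proof of Kottman's theorem in \cite{Diestel}, and small corrections serve the same purpose in \cite[Section~3]{HKR}. In both places the new vector is adjusted and the old ones stay fixed. Exposed points were used to produce separated sets in \cite{HKR2}. The nested sets in Section~\ref{sec:A} are the familiar abstract Mittag-Leffler argument.\smallskip

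Odell and Schlumprecht \cite{OS} used a weighted sum over a dense sequence to turn termwise inequalities between limits into equalities, and obtained $c_0$ from an identity similar to \eqref{eq:key}. In their work the sum defines an equivalent norm, whereas here it is maximised over types and the norm is left unchanged. The passage to the differences $a_j-b_j$ is akin to the lemma of Johnson used in \cite{EO}.

\end{document}
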